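\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Unique continuation for pairs of solutions]
{Unique Continuation for pairs of solutions of the Camassa-Holm equation and of the $b$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two solutions of the dispersive Camassa-Holm equation with positive momentum are identical if they agree on a half-line at two different times, or on an open subset of space-time. It is even enough that they have the same Cauchy data along a short arc of one particle path. Neither smallness nor integrability is used. The results hold for every member of the $b$-family with $b\neq0$, and they extend to the Novikov equation and to generalized Benjamin-Bona-Mahony equations with increasing flux.
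\end{abstract}

\maketitle

\section{Introduction}

We study the equations
\begin{equation}\label{beq}
\p_tu-\p_t\p_x^2u+b\kappa\,\p_xu+(b+1)u\p_xu-b\,\p_xu\,\p_x^2u-u\p_x^3u=0,
\end{equation}
where $b$ and $\kappa$ are real parameters. For $b=2$ this is the shallow water equation of Camassa and Holm \cite{CH}, and for $b=3$ it is the Degasperis-Procesi equation. These are the only two integrable members of the family. The dispersive term $b\kappa\,\p_xu$ is present when \eqref{beq} is derived from the water wave problem, see \cite{DGH}, \cite{CoL}. In terms of the momentum $m$ the equation reads
\begin{equation}\label{meq}
\p_tm+u\p_xm+b\,m\,\p_xu=0,\qquad m=u-\p_x^2u+\kappa .
\end{equation}

Let $\mm$ be either the line, in which case we assume $\kappa>0$, or a circle, in which case $\kappa$ is arbitrary. A \emph{positive solution} on a time interval $I$ is a solution
\[
u\in C(I:H^3(\mm))\cap C^1(I:H^2(\mm))\qquad\text{with}\quad m>0 .
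\]
The flow preserves the sign condition. This is the usual class for the study of smooth solitary waves, see \cite{LaP}.

Two solutions of a generalized Korteweg-de Vries equation are identical if they agree on an open set \cite{SS}, or if their difference decays fast enough at two times \cite{EKPV}. The first property also holds for the Benjamin-Ono equation \cite{KPV}. The corresponding theorems for the Camassa-Holm equation compare one solution with zero, and take $\kappa=0$. Himonas, Misio\l ek, Ponce and Zhou \cite{HMPZ}, following \cite{Co}, proved under a mild decay assumption on the initial slope that a nonzero solution cannot be $o(e^{-x})$ at two times. Linares and Ponce \cite{LP1} proved, for $0\le b\le3$, that it cannot vanish on an open set.

Both proofs rest on the sign of $bu^2+(3-b)(\p_xu)^2$. No such sign is available for a difference of solutions, and the fixed-time statement behind \cite{LP1} already fails when zero is replaced by another constant \cite{HLP}. The absence of a theorem for two solutions is pointed out in \cite{LP1} for open sets, and the two-time problem is listed as open in \cite[Section 5]{LP2}.

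Our purpose is to prove both properties for arbitrary pairs of positive solutions. We write $m_j$ for the momentum of $u_j$.

\begin{theorem}\label{T1}
Let $\kappa>0$ and $bT>0$. Let $u_1,u_2$ be positive solutions of \eqref{beq} on the line, defined on a time interval containing $0$ and $T$. If for some $x_0\in\rr$
\begin{equation}\label{h0}
u_1(x,0)=u_2(x,0)\qquad\text{for }x>x_0,
\end{equation}
and
\begin{equation}\label{hT}
e^{x}(m_1-m_2)(\cdot,T)\in L^2(x_0,\infty),
\end{equation}
then $u_1\equiv u_2$. In particular, for every $b\ne0$, two positive solutions which agree on a half-line at two different times are identical.
\end{theorem}

\underline{Remarks} (a) The solutions themselves need no decay beyond $H^3$. Left half-lines are covered by the symmetry $(x,t)\mapsto(-x,-t)$.

(b) The dispersive term cannot be omitted. Let $b\kappa=0$ and let $(1-\p_x^2)u(\cdot,0)$ be smooth, small and supported in $[0,1]$. Then $(1-\p_x^2)u$ keeps a compact support, so $u(x,t)=c_+(t)e^{-x}$ for large $x$. On a three-parameter family of such data the continuous map to $(c_+(0),c_+(T))\in\rr^2$ is not injective, by the Borsuk-Ulam theorem. Hence there are distinct solutions which agree on a half-line at two times, and the theorem of \cite{HMPZ} does not extend to pairs in its original setting.

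\medskip

We deduce Theorem \ref{T1} from the next result. It says that a positive solution is determined by the motion of a single particle, and the slope seen by that particle, during an arbitrarily short time.

\begin{theorem}\label{T2}
Let $b\ne0$ and let $u_1,u_2$ be positive solutions of \eqref{beq}, on the line or on a circle. Assume that along some $C^1$ curve $x=x(t)$, $t_1<t<t_2$,
\begin{equation}\label{path}
u_1=u_2=x'(t)\qquad\text{and}\qquad \p_xu_1=\p_xu_2 .
\end{equation}
Then $u_1\equiv u_2$. In particular, this holds if $u_1=u_2$ on a nonempty open subset of space-time.
\end{theorem}

On the circle this includes $\kappa=0$. We make no claim for sign-changing momentum, or for decaying solutions on the line with $\kappa=0$.

The exponent in \eqref{hT} is the best possible, because of the following persistence property.

\begin{theorem}\label{T3}
Let $b\neq0$, $\kappa>0$, and let $u_1,u_2$ be positive solutions on the line which satisfy \eqref{h0}. Then $e^{\gamma x}(m_1-m_2)(\cdot,t)\in L^2(x_0,\infty)$ for all $t$ and all $\gamma\in(0,1)$.
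\end{theorem}

The method applies to other models as well. Consider the Novikov equation \cite{N}
\begin{equation}\label{nov}
\p_tm+u^2\p_xm+3m\,u\,\p_xu=0,\qquad m=u-\p_x^2u,
\end{equation}
and the generalized Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{bbm}
\p_tu-\p_t\p_x^2u+\p_xF(u)=0,
\end{equation}
where $F$ is a real polynomial with $F(0)=0$. Rosier and Zhang \cite{RZ} proved that a periodic BBM solution vanishing on an open set is zero, under conditions on its size and mean. Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN} recently removed these conditions and allowed any constant in place of zero. The linear theorems of \cite{ZZ} and \cite{Y} require time-independent coefficients or zero initial data, so they do not cover differences of solutions.

\begin{theorem}\label{T4}
Let $\mm$ be the line or a circle, and let $u_1,u_2$ be either

{\rm(a)} solutions of \eqref{nov} with $u_j-1\in C(I:H^3(\mm))\cap C^1(I:H^2(\mm))$ and $m_j>0$, or

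{\rm(b)} solutions of \eqref{bbm} in $C(\rr:H^1(\mm))$ with values in a compact interval on which $F'>0$.

If $u_1=u_2$ on a nonempty open set, then $u_1\equiv u_2$. On the line, the same conclusion follows from \eqref{h0} and \eqref{hT} with $T>0$, where in case {\rm(b)} $m_j$ stands for $u_j$.
\end{theorem}

Case (b) covers all $H^1$ solutions when $F(u)=u+u^3$. For $F(u)=u+u^2/2$ it covers the solutions on the line with $\|u\|_{H^1}<\sqrt2$.

Let us describe the proof of Theorem \ref{T2}. In Lagrangian variables the difference of the solutions satisfies, up to lower order terms,
\[
\p_y\p_tw=q(y,t)\,w,\qquad w(0,t)=0 .
\]
The line $y=0$ is characteristic, so this problem has no local uniqueness. However, the solutions are analytic in $t$, and therefore the boundary condition holds for all times. We show that a nonzero $w$ would have to grow without bound, contrary to a conservation law. The difficulty is that this law bounds $q$ only in $H^1$, whereas the energy method needs a uniform Lipschitz bound. We recover the missing half derivative, up to a logarithm, from the nonlinear equation. Waves of frequency $\lambda$, in $q$ as well as in $w$, travel with speed proportional to $\lambda^{-2}$, so waves of different frequencies interact only briefly. The logarithm is then absorbed by the parameter of a Carleman estimate.

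The passage to infinite time by analyticity is taken from \cite{RZ}. Exponentially weighted monotone functionals and observation at one point appear in \cite{CGN}, for a single solution. Our bilinear estimate comes from an interaction Morawetz functional, in the spirit of \cite{PV}, \cite{IT} and the div-curl lemma of \cite{WZ}. The truncated weights are those of \cite{HMPZ}.

\section{Proof of the results}

We write $\|\cdot\|$ for the $L^2$ norm in the space variable. Periodic functions are regarded as functions on $\rr$.

\subsection{Lagrangian variables}
We may assume $\kappa=1$. On the line this is achieved by passing to $\kappa^{-1}u(x,t/\kappa)$, and on the circle by passing to $u(x-ct,t)+c$ with $c=\kappa-1$.

By \eqref{meq}, $\p_tm^{1/b}+\p_x(um^{1/b})=0$. Hence there is a function $Y(x,t)$, unique up to a constant, with $dY=m^{1/b}(dx-u\,dt)$. Let $X(\cdot,t)$ be the inverse of $Y(\cdot,t)$, and put
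\[
\theta=b^{-1}\log m\circ X,\qquad U=(A,B)=(u,\p_xu)\circ X .
\]
Then $\p_tX=A$ and $\p_yX=e^{-\theta}$. It follows that
\begin{equation}\label{sys}
\p_t\theta=k(U),\qquad \p_yU=h(\theta,U),
\end{equation}
where
\begin{equation}\label{h}
h(\theta,U)=a(\theta)\big(B,\;A-F(\theta)\big),
\end{equation}
and $k=-B$, $a=e^{-\theta}$, $F=e^{b\theta}-1$. Every solution of a system of the form \eqref{sys} satisfies
\[
\p_y\p_t\theta=f(\theta,U),\qquad f:=\nabla k\cdot h .
\]
In our case
\begin{equation}\label{sign}
f=e^{-\theta}(e^{b\theta}-1-A),\qquad \p_\theta f+f=b\,e^{(b-1)\theta}.
\end{equation}

\begin{lemma}\label{L0}
The pair $(\theta,U)$ extends to a solution of \eqref{sys} for all $t\in\rr$, which is bounded and real analytic as a function of $t$ with values in $H^1\times H^2$.
\end{lemma}

\begin{proof}
The second equation in \eqref{sys} can be written as
\begin{equation}\label{res}
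(a(\theta)\pm\p_y)(A\mp B)=a(\theta)F(\theta).
\end{equation}
For $\theta\in H^1$ the operators $a(\theta)\pm\p_y$ are isomorphisms from $H^2$ to $H^1$. Their inverses have the kernels $\exp(-|\int_{y'}^ya|)$, restricted to $\pm(y-y')>0$. Since $H^1$ is an algebra and inversion is analytic, \eqref{res} defines a real analytic map $\theta\mapsto U$ from $H^1$ to $H^2$, bounded on bounded sets. Thus $\p_t\theta=k(U)$ is an analytic ordinary differential equation in $H^1$, and it remains to bound $\theta$.

From \eqref{sys} we get
\[
\tfrac12\p_t\big((\p_y\theta)^2+(e^{-\theta}-1)^2\big)=\p_y\Big(\int_0^\theta aF+A\,(e^{-\theta}-1)\Big).
\]
So $\|\p_y\theta\|^2+\|e^{-\theta}-1\|^2$ is constant; this is a known conservation law, see \cite{DHH}, \cite{LaP}. It bounds the total variation of $\Phi(\theta)=\int_0^\theta|e^{-z}-1|\,dz$, and $\Phi(\pm\infty)=\pm\infty$. On the line $\theta$ vanishes at infinity, and on the circle the mean of $e^{-\theta}$ is constant. In both cases $\theta$ is bounded in $L^\infty$, and then in $H^1$.
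\end{proof}

\subsection{Uniqueness from two times}
We begin with Theorem \ref{T1}, taking Theorem \ref{T2} for granted.

\begin{proof}[Proof of Theorem \ref{T1}]
Choose the labels so that $X_1(0,0)=X_2(0,0)=x_0$. Write $X=X_1$ and
\[
w=\theta_1-\theta_2,\qquad \alpha_\pm=(A_1\pm B_1)-(A_2\pm B_2).
\]
By \eqref{h0}, for $y\geq0$ we have
\begin{equation}\label{dX}
w(y,0)=0,\qquad (X_1-X_2)(y,t)=\int_0^t(A_1-A_2)(y,t')\,dt' .
\end{equation}
Let $\Theta_j=b^{-1}\log m_j$, and let $\mathcal M$ be the uncentered maximal operator. Since $\theta_j=\Theta_j\circ X_j$,
\begin{equation}\label{conv}
\big|w-(\Theta_1-\Theta_2)\circ X\big|\le|X_1-X_2|\;(\mathcal M\p_x\Theta_2)\circ X .
\end{equation}
Here $\mathcal M\p_x\Theta_2\in L^2$, $|\Theta_1-\Theta_2|\approx|m_1-m_2|$, and the maps $X_j(\cdot,t)$ are bi-Lipschitz.

Moreover $|Y_1-Y_2|\circ X\approx|X_1-X_2|$, which tends to $0$ as $y\to\infty$ by \eqref{dX}. Hence at time $T$, by \eqref{hT},
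\[
|Y_1-Y_2|(x)\lesssim\int_x^\infty|m_1-m_2|\lesssim e^{-x},\qquad x>x_0.
\]
Together with \eqref{conv} this gives
\begin{equation}\label{wT}
(e^Xw)(\cdot,T)\in L^2(0,\infty).
\end{equation}

If $b<0$ we now reverse time, which changes the signs of $k$, $f$ and $T$. Thus in all cases $T>0$ and $\p_\theta f(0)>0$. Subtracting the equations for the two solutions we find
\begin{equation}\label{diff}
\p_y\alpha_\pm=\pm(\p_yX)\alpha_\pm+h_\pm w,\qquad \p_tw=k_-\alpha_-+k_+\alpha_+ .
\end{equation}
The coefficients $h_\pm,k_\pm$ are smooth functions of $(\theta_1,\theta_2,U_1,U_2)$, and $2h_-k_-=\p_\theta f(0)$ at the origin. As $\alpha_\pm$ are bounded,
\begin{equation}\label{al}
\alpha_\pm(y)=\mp\int_{\pm(y'-y)>0}e^{-|X(y')-X(y)|}\,(h_\pm w)(y')\,dy' .
\end{equation}

Fix $y_0>0$ so large that on $\Pi=(y_0,\infty)\times(0,T)$ we have $|\p_yX-1|\le1/8$ and $Q:=h_-k_-\ge c>0$. Set
\[
\psi=e^X\alpha_-,\qquad \omega=\p_y\psi=h_-e^Xw .
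\]
Then $|\psi|+|\omega|\lesssim e^{9y/8}$. From \eqref{diff} and \eqref{al},
\begin{equation}\label{om}
\p_t\omega=Q\psi+\mathcal K\omega\quad\text{in }\Pi,\qquad \omega(\cdot,0)=0,
\end{equation}
where
\[
\mathcal K\omega=\Big(\p_tX+\frac{\p_th_-}{h_-}\Big)\omega-h_-k_+\int_y^\infty e^{-2(X(y')-X(y))}\Big(\frac{h_+}{h_-}\,\omega\Big)(y')\,dy' .
\]
The kernel of the integral term and its $t$-derivative are $O(e^{-7(y'-y)/4})$.

We first use \eqref{wT} to show that $\omega\in L^2(\Pi)$. Let $\varphi_N(y)=\min(1,e^{-5(y-N)/4})$. By Young's inequality $\mathcal K$ is bounded on $L^2(\varphi_N^2dy)$, uniformly in $N$. Multiply \eqref{om} by $2\varphi_N^2e^{\sigma t}\omega/Q$ and integrate over $\Pi$. Since $2\psi\omega=\p_y\psi^2$ and $\varphi_N$ is nonincreasing, we obtain
\[
(c\sigma-C)\iint_\Pi\varphi_N^2e^{\sigma t}\omega^2\le Ce^{\sigma T}\int_{y_0}^\infty\omega(y,T)^2dy+\int_0^Te^{\sigma t}\psi(y_0,t)^2dt,
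\]
with $c,C>0$ independent of $\sigma$ and $N$. Taking $\sigma$ large and $N\to\infty$ proves the claim.

Next we show that $\omega=0$. Write \eqref{om} as $\psi=\p_t(\omega/Q)+\mathcal K_1\omega$, where $\mathcal K_1$ and $\p_t\mathcal K_1$ are bounded on $L^2(y_0,\infty)$. The functions $\Psi=\int_0^t\psi$ and $\Omega=\int_0^t\omega=\p_y\Psi$ satisfy
\[
\Psi=Q^{-1}\p_t\Omega+\mathcal K_1\Omega-\int_0^t(\p_t\mathcal K_1)\Omega\,dt' .
\]
In particular $\Psi\in L^2(\Pi)$. Multiplying by $2e^{-\sigma t}\Omega$ and integrating we get
\[
0\ge-\int_0^Te^{-\sigma t}\Psi(y_0,t)^2dt\ge(c\sigma-C)\iint_\Pi e^{-\sigma t}\Omega^2 .
\]
Hence $\Omega=\Psi=0$, and so $w=\alpha_-=\alpha_+=0$ in $\Pi$. By \eqref{dX}, $X_1=X_2$ in $\Pi$. Thus $u_1=u_2$ on an open set, and Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We keep the notation above, but now take $\varphi_N=e^{\gamma\min(X,N)}$. Since $\gamma<1$, \eqref{al} gives
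\[
\|\varphi_N\alpha_\pm\|+\|\varphi_N\alpha_\pm\|_\infty\lesssim\|\varphi_Nw\|
\]
uniformly in $N$. Also $|\p_t\varphi_N|\lesssim\varphi_N$, and $\|\varphi_Nw\|$ is bounded in $N$ at $t=0$. Apply Gronwall's inequality to the last equation in \eqref{diff} and let $N\to\infty$. This gives $e^{\gamma X}w\in L^2$ and $e^{\gamma X}\alpha_\pm\in L^\infty$, locally uniformly in $t$. By \eqref{dX}, $e^{\gamma X}(X_1-X_2)$ is bounded for $y\ge0$, and the result follows from \eqref{conv}.
\end{proof}

\subsection{Uniqueness from one characteristic}
Theorem \ref{T2} rests on the following Liouville property of general systems of the form \eqref{sys}.

\begin{proposition}\label{P1}
Let $k$ and $h$ be smooth, and assume that for some constant $c_*$
\[
\p_\theta f+c_*f>0\quad\text{on a compact convex set }\mathcal C\subset\rr^3 .
\]
For every $M_0$ there is $\delta_*>0$ with the following property. Let $(\theta_j,U_j)\in C^1([0,\infty):H^1(-1,1))$, $j=1,2$, be solutions of \eqref{sys} with values in $\mathcal C$ and with $\|\p_y\theta_j(t)\|_{L^2(-1,1)}\le M_0$. If $U_1(0,t)=U_2(0,t)$ for all $t\ge0$, then the two solutions coincide on $[0,\delta_*]\times[0,\infty)$.
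\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
The curve in \eqref{path} is a particle path of both solutions. Give it the label $y=0$. Then $U_1(0,t)=U_2(0,t)$ for $t_1<t<t_2$, and by Lemma \ref{L0} for all $t\in\rr$.

In view of \eqref{sign}, Proposition \ref{P1} applies with $c_*=1$, after reversing time if $b<0$. The initial time is arbitrary, so the solutions coincide on $[0,\delta_*]\times\rr$. The bounds in Lemma \ref{L0} are uniform in $y$, so we can repeat the argument from $y=\delta_*,2\delta_*,\dots$. The change $(y,t)\mapsto(-y,-t)$ replaces $(k,h)$ by $(-k,-h)$ and preserves $f$, which takes care of $y<0$.

Thus $(\theta_1,U_1)\equiv(\theta_2,U_2)$. Then $X_1\equiv X_2$, since these functions have the same gradient and agree at one point. Hence $u_1\equiv u_2$.
\end{proof}

To prove Proposition \ref{P1} we need a Carleman estimate whose constants do not depend on the length of the time interval.

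Fix $\rho=1.01$. From now on $\lambda,\mu,\nu,\tau,K$ belong to $\{1,\rho,\rho^2,\dots\}$. Let $S_\lambda$ be the Fourier multiplier with symbol $S(\xi/\lambda)$, where $S$ is smooth and even, $0\le S\le1$, $S=1$ on $[-1,1]$ and $S=0$ outside $[-\rho,\rho]$. Given $\tau$ we decompose
\[
Z=\sum_{\lambda\ge\tau}Z_\lambda,\qquad Z_\tau=S_\tau Z,\qquad Z_\lambda=(S_\lambda-S_{\lambda/\rho})Z\quad(\lambda>\tau),
\]
and we write $Z_\lambda=G_\lambda*Z$. The functions $W$ and $g$ below are decomposed with the large parameter $\tau$. All other functions are decomposed with $\tau=1$. We also set
\[
\|Z\|_{(r)}^2=\int(\xi^2+\tau^2)^r|\widehat Z|^2d\xi\approx\sum_{\lambda\ge\tau}\lambda^{2r}\|Z_\lambda\|^2 .
\]

\begin{proposition}\label{P2}
There is an absolute constant $\eta>0$ such that the following holds. Let $M^{-1}\le q_0(t)\le M$, and let $p,q_1,q_2$ be continuous functions on $\rr\times[0,\infty)$ which differ from $q_0$ by at most $\eta q_0$. Let $0\le\chi(y)\le1$ with $|\chi'|\le M$. Assume that there are $s=(s_1,s_2)\in C([0,\infty):L^2)$ and $v=(v_1,v_2)\in C^1([0,\infty):L^2)$ such that, for all $t$, $j$ and $\mu$,
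\begin{gather}
(\p_y+1)\p_tv_j=q_jv_j+g_j,\label{H0}\\
\|v\|+\|s\|+\|g_j\|_{H^1}+\|v-\chi s\|_\infty\le M,\label{H1}\\
|\p_y(q_j)_\mu|\le M(1+|s_\mu|),\qquad|\p_yp_\mu|\le M(1+\chi|s_\mu|).\label{H2}
\end{gather}
Then there are $C,\varepsilon,\tau_0>0$, depending only on $M$, such that
\begin{multline}\label{carl}
\|W(0)\|_{(1/2)}^2+\tau\int_0^T\|W\|_{(-1/2)}^2dt\\
\le C\|W(T)\|_{(1/2)}^2+C\int_0^T\big(\|g\|_{(1/2)}^2+e^{-\varepsilon\tau}\|W\|^2\big)dt
\end{multline}
whenever $\tau\ge\tau_0$, $T>0$, $W\in C^1([0,T]:H^1)$ and $(\p_y+\tau)\p_tW=pW+g$.
\end{proposition}

The proof is given in the next subsection.

\begin{proof}[Proof of Proposition \ref{P1}]
Uniformly in $t$, the $\theta_j$ are H\"older continuous in $y$ with exponent $1/2$, and the $U_j$ are Lipschitz. Let $w=\theta_1-\theta_2$.

\emph{Step 1: the boundary value.} By \eqref{sys}, $w(0,t)$ is a constant $w_0$. Suppose $w_0\neq0$. The function $e^{c_*\theta}f$ has a positive $\theta$-derivative on $\mathcal C$. Therefore
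\[
e^{c_*w_0}f(\theta_1,U_1)-f(\theta_2,U_2)=\p_t\p_y(e^{c_*w_0}\theta_1-\theta_2)
\]
has a fixed sign and stays away from zero on $y=0$, and hence on a thin strip $[0,\delta]\times[0,\infty)$. Integration over this strip contradicts the boundedness of $\theta_j$. So $w(0,t)=0$.

\emph{Step 2: the coefficients.} For small $\delta>0$ put
\[
q_0(t)=(\p_\theta f+c_*f)(\theta_1,U_1)(0,t),\qquad \Gamma(t)=\frac{c_*}{\delta}\big(\theta_1(\delta,t)-\theta_1(0,t)\big).
\]
Then $\Gamma$ is bounded, and
\[
\Gamma'=\frac{c_*}\delta\int_0^\delta f(\theta_1,U_1)\,dy=c_*f(\theta_1,U_1)(0,t)+O(\sqrt\delta).
\]
Let a bar denote the continuous extension of a function from $[-2\delta,2\delta]$ to $\rr$ which is constant in $y$ on each side. Take $\chi\in C_0^\infty(-2\delta,2\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\delta,\delta]$. Let $p^0$ be the mean of $\p_\theta f$ over the segment joining $(\bar\theta_1,\bar U_1)$ and $(\bar\theta_2,\bar U_2)$. Define
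\begin{gather*}
q_j=\p_\theta f(\bar\theta_j,\bar U_j)+\Gamma',\qquad p=q_0+\chi\,(p^0+\Gamma'-q_0),\\
s_j=\p_y\bar\theta_j,\qquad v_j=\chi\,(\p_y\theta_j+\Gamma\theta_j).
\end{gather*}
The functions $q_j$ and $p$ are $q_0+O(\sqrt\delta)$. We fix $\delta$ so that they are within $\eta q_0$ of $q_0$. From now on constants may depend on $\delta$.

Differentiation gives \eqref{H0} with
\[
g_j=\chi\,(\nabla_Uf\cdot h+\Gamma f-q_j\Gamma\theta_j)+(\chi+\chi')(f+\Gamma'\theta_j+\Gamma k),
\]
where $f,h,k$ are evaluated on the $j$-th solution. So \eqref{H1} holds. By Taylor's formula and the H\"older bound,
\[
q_j(y-z)-q_j(y)=\p_\theta^2f(\bar\theta_j,\bar U_j)(y)\,\big(\bar\theta_j(y-z)-\bar\theta_j(y)\big)+O(|z|).
\]
We integrate this against $G_\mu'(z)$, which has mean zero and satisfies $\int|zG_\mu'|\lesssim1$. The result is the first inequality in \eqref{H2}. The same expansion for $p$ involves both $\bar\theta_j$ and carries a factor $\chi(y)$, which gives the second. Thus \eqref{carl} is available.

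\emph{Step 3: the difference.} Put
\[
\zeta=\Gamma\int_0^yw\,dy',\qquad \tilde w=w+\zeta,\qquad V=(U_1-U_2,\zeta).
\]
Subtracting the two systems we obtain, for $0\le y\le\delta$,
\begin{equation}\label{lin}
\p_y\p_t\tilde w=p\tilde w+\beta_1\cdot V,\qquad\p_yV=\beta_2V+\beta_3\tilde w,
\end{equation}
with $\tilde w=0$ and $V=0$ at $y=0$. The coefficients $\beta_i$ are bounded in $H^1$ uniformly in $t$, and we extend them to $\rr$ with this property. Multiplication by an $H^1$ function is bounded for $\|\cdot\|_{(r)}$, $|r|\le1$, uniformly in $\tau$. This is clear for $r=0,1$, and the other cases follow by interpolation and duality.

Let $(W,\mathcal V)=\chi(2y)e^{-\tau y}(\tilde w,V)$ for $y>0$, extended by zero. Then
\[
(\p_y+\tau)\p_tW=pW+\beta_1\cdot\mathcal V+e_1,\qquad(\p_y+\tau)\mathcal V=\beta_2\mathcal V+\beta_3W+e_2 .
\]
The terms $e_i$ come from the derivative of the cutoff, so $\|e_i\|_{(1)}\lesssim\tau e^{-\tau\delta/2}$. Take the $(-1/2)$ norm of the second equation and use $\|\mathcal V\|_{(-1/2)}\le\tau^{-1}\|\mathcal V\|_{(1/2)}$. For large $\tau$ we find that $\mathcal V$, and hence $g=\beta_1\cdot\mathcal V+e_1$, satisfies
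\[
\|\mathcal V\|_{(1/2)}+\|g\|_{(1/2)}\lesssim\|W\|_{(-1/2)}+\tau e^{-\tau\delta/2}.
\]

\emph{Step 4: growth.} Let $\mathcal N(t)=\|W(t)\|^2_{(1/2)}$. For all $t$ we have $\|W\|\lesssim1$ and $\|W\|_{(1)}\lesssim\tau$. So $\mathcal N$ is bounded, and by interpolation
\[
\mathcal N^3\le\|W\|_{(-1/2)}^2\|W\|_{(1)}^4\lesssim\tau^4\|W\|_{(-1/2)}^2 .
\]
We may assume $\varepsilon\le\delta/2$. For large $\tau$, \eqref{carl} now gives
\begin{equation}\label{grow}
\mathcal N(T)\ge c\,\mathcal N(0)+\int_0^T\big(c\,\tau^{-3}\mathcal N^3-Ce^{-\varepsilon\tau}\big)dt\qquad\text{for all }T>0,
\end{equation}
with $c\in(0,1)$ and $C$ independent of $\tau$ and $T$.

Set $\delta_*=\varepsilon/12$ and suppose that $\tilde w(\cdot,0)\not\equiv0$ on $[0,\delta_*]$. Then $\mathcal N(0)\ge c'e^{-\varepsilon\tau/6}$ with $c'>0$ independent of $\tau$. Fix $\tau$ so large that the integrand in \eqref{grow} is at least $e^{-\varepsilon\tau}$ whenever $\mathcal N\ge c\mathcal N(0)/2$. By \eqref{grow} and continuity, $\mathcal N$ never falls to this level. Hence $\mathcal N(T)\ge e^{-\varepsilon\tau}T$ for all $T$, a contradiction.

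Thus $\tilde w(\cdot,0)=0$ on $[0,\delta_*]$. By \eqref{lin} the same is true of $V$, and so of $w$. Any later time can serve as the initial time, and the proposition follows.
\end{proof}

\subsection{The Carleman estimate}
In this subsection constants depend only on $M$, and $\ell(\lambda)=1+\log\lambda$. We treat $v_1$, $v_2$ and $W$ together, as solutions $Z$ of
\begin{equation}\label{Z}
(\p_y+\tau)\p_tZ=qZ+g,
\end{equation}
with $\tau=1$ when $Z=v_j$.

For a small absolute constant $\epsilon_0$, chosen below, define
\[
\phi_\lambda(y)=\frac1\pi\,\frac{\epsilon_0\lambda}{1+(\epsilon_0\lambda y)^2},\qquad[Z_\lambda]=\big(\phi_\lambda*|Z_\lambda|^2\big)^{1/2}.
\]
The ratio of the values of $\phi_\lambda^{1/2}$ at two points at distance $|z|$ is at most $1+\epsilon_0\lambda|z|$. Using this, a reproducing kernel for $Z_\lambda$ and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{pt}
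|Z_\lambda(y-z)|+\lambda^{-1}|\p_yZ_\lambda(y-z)|\lesssim(1+\lambda|z|)\,[Z_\lambda](y).
\end{equation}
Clearly
\begin{equation}\label{bern}
\|[Z_\lambda]\|=\|Z_\lambda\|,\qquad[Z_\lambda]^2\le\lambda\|Z_\lambda\|^2 .
\end{equation}
Since $\|zG_\mu\|\lesssim1$ and $z^2\phi_\mu(z)\lesssim1$, commuting $\chi$ with the two convolutions and using \eqref{H1} gives
\begin{equation}\label{cut}
|v_\mu-\chi s_\mu|\lesssim1,\qquad\big|[v_\mu]-\chi[s_\mu]\big|\lesssim1 .
\end{equation}
Hence by \eqref{H2} the coefficient in \eqref{Z} satisfies
\begin{equation}\label{ctrl}
|\p_yq_\mu|\lesssim1+|\vartheta_\mu|,\qquad\text{where}\quad
\vartheta=\begin{cases}s&\text{if }Z=v_j,\\ v&\text{if }Z=W.\end{cases}
\end{equation}

Let $q^\lambda=\sum_{\mu\le\lambda/8}q_\mu$, and introduce the density and the flux
\[
E_\lambda=\lambda^{-2}\phi_\lambda*\big((\p_y+\tau)Z_\lambda\big)^2,\qquad J_\lambda=\phi_\lambda*(q^\lambda Z_\lambda^2).
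\]
Then $\int E_\lambda\,dy\approx\|Z_\lambda\|^2$. From \eqref{Z} we obtain the balance law
\begin{equation}\label{bal}
\lambda^2\p_tE_\lambda=(\p_y+2\tau)J_\lambda+\phi_\lambda*R_\lambda,
\end{equation}
where
\[
R_\lambda=-(\p_yq^\lambda)Z_\lambda^2+2\big((qZ)_\lambda-q^\lambda Z_\lambda+g_\lambda\big)(\p_y+\tau)Z_\lambda .
\]
We write $r_\lambda^Z=\|R_\lambda\|_{L^1}$ and $r^v_\lambda=r_\lambda^{v_1}+r_\lambda^{v_2}$.

If $\epsilon_0$ and $\eta$ are small enough, then
\begin{equation}\label{speed}
0.9\,q_0E_\lambda\le J_\lambda\le1.1\,q_0E_\lambda\qquad\text{for }\lambda\ge100\tau .
\end{equation}
To see this, let $H$ be a Schwartz kernel with symbol $\widehat H$. Commuting the convolution with the square root of the weight shows that its norm on $L^2(\phi_\lambda(y_0-y)dy)$ is at most $\sup|\widehat H|+\epsilon_0\lambda\int|zH|$. Apply this to smooth symbols of $\xi/\lambda$, bounded by $1.02$, which agree with $(i\xi/\lambda)^{\pm1}$ on the spectrum of $Z_\lambda$. As $\tau/\lambda\le0.01$, we find $0.96[Z_\lambda]\le E_\lambda^{1/2}\le1.04[Z_\lambda]$ for small $\epsilon_0$. For small $\eta$ we also have $|q^\lambda-q_0|\le q_0/100$, and \eqref{speed} follows.

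We call two frequencies \emph{transversal}, and write $\mu\pitchfork\lambda$, if
\[
\min(\mu,\lambda)\le\tau\qquad\text{or}\qquad\max(\mu,\lambda)\ge\tfrac32\min(\mu,\lambda).
\]
Here $\tau$ is the parameter belonging to $Z$. The first lemma says that each trilinear term of the source contains a transversal pair.

\begin{lemma}\label{L1}
For $\lambda\ge8$,
\[
r_\lambda^Z\lesssim\lambda\|Z_\lambda\|\|g_\lambda\|+\sum_{\mu,\nu}\frac\lambda{\max(\lambda,\nu)}\int(1+[\vartheta_\mu])[Z_\lambda][Z_\nu]\,dy .
\]
The sum is over those $\mu\geq1$, $\nu\ge\tau$ for which the two largest of $\lambda,\mu,\nu$ are comparable and $\mu$ is transversal to $\lambda$ or to $\nu$.
\end{lemma}

\begin{proof}
By \eqref{ctrl} and \eqref{pt},
\begin{equation}\label{qmu}
|\p_yq_\mu(y-z)|\lesssim(1+\mu|z|)(1+[\vartheta_\mu](y)).
\end{equation}
This bounds $(\p_yq^\lambda)Z_\lambda^2$ by terms with $\nu=\lambda$ and $\mu\le\lambda/8$. Next,
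\[
(qZ)_\lambda-q^\lambda Z_\lambda=\sum_{\mu\le\lambda/8}\sum_\nu\big((q_\mu Z_\nu)_\lambda-q_\mu(Z_\nu)_\lambda\big)+\sum_{\mu>\lambda/8}\sum_\nu(q_\mu Z_\nu)_\lambda .
\]
In the first sum only $\nu\approx\lambda$ contribute. By \eqref{pt} and \eqref{qmu} each term is bounded by
\[
\int|G_\lambda(z)||q_\mu(y-z)-q_\mu(y)||Z_\nu(y-z)|\,dz\lesssim\lambda^{-1}(1+[\vartheta_\mu])[Z_\nu].
\]
Since $|(\p_y+\tau)Z_\lambda|\lesssim\lambda[Z_\lambda]$, these terms are as claimed.

In the second sum a nonzero term has $\mu\approx\max(\lambda,\nu)$. Since $\mu>1$, the spectrum of $q_\mu$ lies in $|\xi|\approx\mu$, and \eqref{qmu} implies $|q_\mu|\lesssim\mu^{-1}(1+[\vartheta_\mu])$. The contribution of such a term to $r_\lambda^Z$ is therefore at most
\[
2\int\big(|G_\lambda|*|(\p_y+\tau)Z_\lambda|\big)|q_\mu||Z_\nu|\,dy\lesssim\frac\lambda\mu\int(1+[\vartheta_\mu])[Z_\lambda][Z_\nu]\,dy .
\]
Finally, suppose that $\mu$ is transversal to neither $\lambda$ nor $\nu$. Then all three exceed $\tau$, and $\lambda,\nu\in(2\mu/3,3\mu/2)$. Among three numbers within a factor $\rho$ of $\lambda,\mu,\nu$, none is then the sum of the other two. So $(q_\mu Z_\nu)_\lambda=0$.
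\end{proof}

The second lemma is the bilinear estimate for transversal pairs.

\begin{lemma}\label{L2}
Let $\mu\pitchfork\lambda$ and $n=\min(\mu,\lambda)$. For every compact time interval $I$,
\begin{multline*}
\int_I\big\|[v_\mu][Z_\lambda]\big\|^2dt\lesssim n^2\sum_{t\in\p I}\|v_\mu(t)\|^2\|Z_\lambda(t)\|^2\\
+\int_I\Big(\tau\|v_\mu\|^2\|Z_\lambda\|^2+\frac{n^2}{\mu^2}\,r_\mu^v\|Z_\lambda\|^2+\frac{n^2}{\lambda^2}\,r_\lambda^Z\|v_\mu\|^2\Big)dt .
\end{multline*}
\end{lemma}

\begin{proof}
For $n\le100\tau$ this follows from \eqref{bern}. Let $n>100\tau$, and denote by $\tilde E_\mu,\tilde J_\mu$ the density and the flux of one component of $v$. By \eqref{bal},
\[
\frac d{dt}\iint_{y<y'}\tilde E_\mu(y)E_\lambda(y')\,dy\,dy'=\int\big(\mu^{-2}\tilde J_\mu E_\lambda-\lambda^{-2}J_\lambda\tilde E_\mu\big)dy+\mathcal R,
\]
where
\[
|\mathcal R|\lesssim\mu^{-2}(\|v_\mu\|^2+r_\mu^v)\|Z_\lambda\|^2+\lambda^{-2}(\tau\|Z_\lambda\|^2+r_\lambda^Z)\|v_\mu\|^2 .
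\]
By \eqref{speed} the integrand on the right has the sign of $\lambda-\mu$. Its absolute value is at least
\[
\big(0.9-\tfrac49\cdot1.1\big)\,q_0\,n^{-2}\tilde E_\mu E_\lambda\gtrsim n^{-2}[(v_j)_\mu]^2[Z_\lambda]^2 .
\]
It remains to integrate over $I$, multiply by $n^2$ and add the two components.
\end{proof}

Applied to $v$ itself, the two lemmas give a closed estimate.

\begin{lemma}\label{L3}
Let $\varpi_\lambda=\min(1,K/\lambda)$ and $\Sigma_K=\sum_\lambda\varpi_\lambda^2\,r_\lambda^v$. For every $K$ and every compact time interval $I$,
\[
\int_I\Sigma_K\,dt\lesssim K^2+\ell(K)|I| .
\]
\end{lemma}

\begin{proof}
Here $\tau=1$. Put $c_\lambda=\|v_\lambda\|+\|s_\lambda\|$, so that $\sum c_\lambda^2\lesssim1$ at each time. Define
\[
D=\sum_{\mu\le\lambda,\ \mu\pitchfork\lambda}\varpi_\mu^2\,\big\|[v_\mu][v_\lambda]\big\|^2 .
\]
By \eqref{bern}, $D\lesssim K$. For $\mu\le\lambda$ we have $\mu\varpi_\mu\le\lambda\varpi_\lambda\le K$. Hence Lemma \ref{L2} gives
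\begin{equation}\label{D}
\int_ID\,dt\lesssim K^2+|I|+\int_I\Sigma_K\,dt .
\end{equation}

We now bound $\Sigma_K$ at a fixed time by Lemma \ref{L1}. The frequencies $\lambda<8$ and the terms containing $g_j$ contribute $O(1)$. Given a triple $\lambda,\mu,\nu$ in that lemma, call its smallest member $\lambda_1$, its largest $\lambda_2$, and the remaining one $\lambda_3$. Then $\lambda_1\pitchfork\lambda_2$ and $\lambda_3\approx\lambda_2$. The weight of the triple is
\[
\frac{\varpi_\lambda^2\,\lambda}{\max(\lambda,\nu)}\lesssim\min(\varpi_{\lambda_1}^2,\varpi_{\lambda_2})\le\varpi_{\lambda_1}\varpi_{\lambda_2}^{1/2}.
\]
By \eqref{cut},
\[
[s_\mu][v_\lambda]\le[v_\mu][s_\lambda]+C([s_\mu]+[s_\lambda]),
\]
and likewise with $\nu$ in place of $\lambda$. So, at the cost of bilinear terms, the factor $s$ can be moved to the frequency $\lambda_3$. It follows that
\begin{multline*}
\Sigma_K\lesssim1+\sum_{\lambda_1\le\lambda_2\approx\lambda_3}\varpi_{\lambda_1}\varpi_{\lambda_2}^{1/2}\Big(c_{\lambda_1}c_{\lambda_2}+c_{\lambda_1}c_{\lambda_3}+c_{\lambda_2}c_{\lambda_3}\\
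+c_{\lambda_3}\big\|[v_{\lambda_1}][v_{\lambda_2}]\big\|\Big).
\end{multline*}
Since $\sum\varpi_\lambda\lesssim\ell(K)$, the first three terms sum to $O(\ell(K))$. By the Cauchy-Schwarz inequality the last one sums to at most $CD^{1/2}(\sum\ell(\lambda)\varpi_\lambda c_\lambda^2)^{1/2}$. As $\ell(\lambda)\varpi_\lambda\le\ell(K)$, we conclude that
\[
\Sigma_K\lesssim\ell(K)+\big(\ell(K)D\big)^{1/2}.
\]
In particular $\Sigma_K$ is bounded. The lemma follows from this inequality, \eqref{D} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We take $Z=W$ and $\tau\ge8$, and we may assume that $\mathcal G=\int_0^T\|g\|_{(1/2)}^2dt$ is finite. Write
\[
z_\lambda=\|W_\lambda\|,\qquad\tilde z_\lambda=\ell(\lambda)^{1/2}z_\lambda,\qquad d_\lambda^2=\sum_{\mu\pitchfork\lambda}\big\|[v_\mu][W_\lambda]\big\|^2,
\]
and
\[
(\mathcal X,\ \tilde{\mathcal X},\ \mathcal D,\ \mathcal Y)=\int_0^T\sum_{\lambda\ge\tau}\lambda^{-1}\big(z_\lambda^2,\ \tilde z_\lambda^2,\ d_\lambda^2,\ r_\lambda^W\big)\,dt .
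\]
The first three quantities are finite, because $d_\lambda^2\lesssim\lambda z_\lambda^2$ by \eqref{bern}. Let
\[
\mathcal A(t)=\sum_{\lambda\ge\tau}\lambda\int E_\lambda\,dy\approx\|W(t)\|_{(1/2)}^2 .
\]
Integrating \eqref{bal} and summing, we obtain
\begin{equation}\label{A}
\mathcal A(0)+M^{-1}\tau\mathcal X\le\mathcal A(T)+\mathcal Y .
\end{equation}

For fixed $\lambda$ and $\nu$, the number of frequencies $\mu$ in Lemma \ref{L1} is $O(\ell(\min(\lambda,\nu)))$. Each of them is transversal to $\lambda$ or to $\nu$. By the Cauchy-Schwarz inequality,
\[
\lambda^{-1}r_\lambda^W\lesssim z_\lambda\|g_\lambda\|+\sum_\nu\frac{\tilde z_\lambda\tilde z_\nu+d_\lambda\tilde z_\nu+\tilde z_\lambda d_\nu}{\max(\lambda,\nu)} .
\]
The matrix $\sqrt{\lambda\nu}/\max(\lambda,\nu)$ is bounded on square-summable sequences. Therefore
\begin{equation}\label{Y}
\mathcal Y\lesssim\mathcal G+\tilde{\mathcal X}+(\tilde{\mathcal X}\mathcal D)^{1/2}.
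\end{equation}

To bound $\mathcal D$, fix $\lambda$ and let $I\subset[0,T]$ have length at most $T_\lambda=\lambda^2/\ell(\lambda)$. Sum Lemma \ref{L2} over $\mu\pitchfork\lambda$. The terms containing $r_\mu^v$ add up to at most $\Sigma_\lambda z_\lambda^2$, and $\int_I\Sigma_\lambda\,dt\lesssim\lambda^2$ by Lemma \ref{L3}. Hence
\begin{align*}
\int_Id_\lambda^2\,dt&\lesssim\lambda^2\sup_Iz_\lambda^2+\int_I(\tau z_\lambda^2+r_\lambda^W)\,dt\\
&\lesssim\lambda^2\inf_Iz_\lambda^2+\int_I(\tau z_\lambda^2+r_\lambda^W)\,dt,
\end{align*}
where the second line uses \eqref{bal} integrated in $y$.

If $T\le T_\lambda$, we take $I=[0,T]$ and bound the infimum by $z_\lambda(0)^2$. Otherwise we split $[0,T]$ into intervals of length between $T_\lambda/2$ and $T_\lambda$. On each of them $\lambda^2\inf_Iz_\lambda^2\le2\int_I\tilde z_\lambda^2\,dt$. Summing over the intervals and over $\lambda$ we get
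\begin{equation}\label{DD}
\mathcal D\lesssim\mathcal A(0)+\tau\mathcal X+\tilde{\mathcal X}+\mathcal Y .
\end{equation}

From \eqref{Y}, \eqref{DD} and Young's inequality,
\[
\mathcal Y\le\tfrac12\big(\mathcal A(0)+M^{-1}\tau\mathcal X\big)+C(\mathcal G+\tilde{\mathcal X}).
\]
Inserting this in \eqref{A} gives
\[
\mathcal A(0)+\tau\mathcal X\le C_1\big(\mathcal A(T)+\mathcal G+\tilde{\mathcal X}\big).
\]
Take $\varepsilon=1/(4C_1)$. The part of $\tilde{\mathcal X}$ with $\ell(\lambda)\le2\varepsilon\tau$ is absorbed by the left side. For the remaining frequencies $\ell(\lambda)/\lambda\lesssim\lambda^{-1/2}\lesssim e^{-\varepsilon\tau}$. This proves \eqref{carl}.
\end{proof}

\subsection{The other models}

\begin{proof}[Proof of Theorem \ref{T4}]
We write each equation in the form \eqref{sys}, \eqref{h} with $\p_yX=a(\theta)$, and check the uniform bound and the sign condition.

(a) Define $Y$ by $dY=m^{2/3}(dx-u^2dt)$, and let $\theta=\frac23\log m\circ X$ and $(A,B)=(u-1,\p_xu)\circ X$. With $P=1+A$ we have $\p_tX=P^2$ and
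\[
k=-2PB,\qquad a=e^{-\theta},\qquad F=e^{3\theta/2}-1 .
\]
Therefore
\[
f=2Pe^{\theta/2}-2(P^2+B^2)e^{-\theta},\qquad\p_\theta f+f=3Pe^{\theta/2}.
\]
The identity
\[
\tfrac12\p_t\big((\p_y\theta)^2+4(e^{-\theta}-1)^2\big)=\p_y\big(4Pe^{\theta/2}+2(P^2+B^2)e^{-\theta}-4P^2\big)
\]
gives the conclusion of Lemma \ref{L0} as before. By \eqref{res}, $(a\pm\p_y)(P\mp B)=ae^{3\theta/2}$, so $P\ge\inf e^{3\theta/2}>0$. Hence Proposition \ref{P1} applies with $c_*=1$, and $\p_\theta f(0)=3$.

(b) Take $X=y$, $\theta=u$, $A=(1-\p_x^2)^{-1}F(u)$ and $B=\p_xA$. Then $a=1$, $k=-B$ and $f=F(\theta)-A$. The conclusion of Lemma \ref{L0} follows from the conservation of $\|u\|_{H^1}$. Proposition \ref{P1} applies with $c_*=0$. On the line, $0$ belongs to the closure of the range of $u_j$, so $\p_\theta f(0)=F'(0)>0$. Finally $B=-\p_tu$ and $A=\p_xB+F(u)$, so $U_1=U_2$ on any open set on which $u_1=u_2$.

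In both cases the proofs of Theorems \ref{T2} and \ref{T1} now apply. The only changes are that the integrand in \eqref{dX} becomes $P_1^2-P_2^2$ in case (a), and that in case (b) one has $X_1=X_2$, so that \eqref{wT} is the hypothesis itself.
\end{proof}

\begin{thebibliography}{HMPZ}

\bibitem[CH]{CH} Camassa, R. and Holm, D.,
\textit{An integrable shallow water equation with peaked solitons},
Phys. Rev. Lett. {\bf 71} (1993), pp. 1661--1664.

\bibitem[CGN]{CGN} Capistrano-Filho, R., Gonzalez Martinez, V. H., and Nascimento, A. C.,
\textit{Unique continuation for the periodic Benjamin-Bona-Mahony equation},
arXiv:2609.36204.

\bibitem[Co]{Co} Constantin, A.,
\textit{Finite propagation speed for the Camassa-Holm equation},
J. Math. Phys. {\bf 46} (2005), 023506.

\bibitem[CoL]{CoL} Constantin, A. and Lannes, D.,
\textit{The hydrodynamical relevance of the Camassa-Holm and Degasperis-Procesi equations},
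Arch. Ration. Mech. Anal. {\bf 192} (2009), pp. 165--186.

\bibitem[DHH]{DHH} Degasperis, A., Holm, D., and Hone, A.,
\textit{Integrable and non-integrable equations with peakons},
in Nonlinear Physics: Theory and Experiment II, World Scientific, 2003, pp. 37--43.

\bibitem[DGH]{DGH} Dullin, H., Gottwald, G., and Holm, D.,
\textit{Camassa-Holm, Korteweg-de Vries-5 and other asymptotically equivalent equations for shallow water waves},
Fluid Dynam. Res. {\bf 33} (2003), pp. 73--95.

\bibitem[EKPV]{EKPV} Escauriaza, L., Kenig, C. E., Ponce, G., and Vega, L.,
\textit{On uniqueness properties of solutions of the $k$-generalized KdV equations},
J. Funct. Anal. {\bf 244} (2007), pp. 504--535.

\bibitem[HMPZ]{HMPZ} Himonas, A., Misio\l ek, G., Ponce, G., and Zhou, Y.,
\textit{Persistence properties and unique continuation of solutions of the Camassa-Holm equation},
Comm. Math. Phys. {\bf 271} (2007), pp. 511--522.

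\bibitem[HLP]{HLP} Hong, C., Linares, F., and Ponce, G.,
\textit{On special properties of solutions to Camassa-Holm equation and related models},
arXiv:2405.08258.

\bibitem[IT]{IT} Ifrim, M. and Tataru, D.,
\textit{Global solutions for 1D cubic defocusing dispersive equations: Part I},
Forum Math. Pi {\bf 11} (2023).

\bibitem[KPV]{KPV} Kenig, C. E., Ponce, G., and Vega, L.,
\textit{Uniqueness properties of solutions to the Benjamin-Ono equation and related models},
arXiv:1901.11432.

\bibitem[LaP]{LaP} Lafortune, S. and Pelinovsky, D.,
\textit{Stability of smooth solitary waves in the $b$-Camassa-Holm equation},
arXiv:2201.08094.

\bibitem[LP1]{LP1} Linares, F. and Ponce, G.,
\textit{Unique continuation properties for solutions to the Camassa-Holm equation and related models},
Proc. Amer. Math. Soc. {\bf 148} (2020), pp. 3871--3879.

\bibitem[LP2]{LP2} Linares, F. and Ponce, G.,
\textit{On unique continuation for non-local dispersive models},
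arXiv:2112.04443.

\bibitem[N]{N} Novikov, V.,
\textit{Generalizations of the Camassa-Holm equation},
J. Phys. A {\bf 42} (2009), 342002.

\bibitem[PV]{PV} Planchon, F. and Vega, L.,
\textit{Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), pp. 261--290.

\bibitem[RZ]{RZ} Rosier, L. and Zhang, B.-Y.,
\textit{Unique continuation property and control for the Benjamin-Bona-Mahony equation on a periodic domain},
J. Differential Equations {\bf 254} (2013), pp. 141--178.

\bibitem[SS]{SS} Saut, J.-C. and Scheurer, B.,
\textit{Unique continuation for some evolution equations},
J. Differential Equations {\bf 66} (1987), pp. 118--139.

\bibitem[WZ]{WZ} Wang, S. and Zhou, Yi,
\textit{Physical space approach to wave equation bilinear estimates revisit},
arXiv:2303.13081.

\bibitem[Y]{Y} Yamamoto, M.,
\textit{One unique continuation for a linearized Benjamin-Bona-Mahony equation},
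J. Inverse Ill-Posed Probl. {\bf 11} (2003), pp. 537--543.

\bibitem[ZZ]{ZZ} Zhang, X. and Zuazua, E.,
\textit{Unique continuation for the linearized Benjamin-Bona-Mahony equation with space-dependent potential},
Math. Ann. {\bf 325} (2003), pp. 543--582.

\end{thebibliography}
\end{document}
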